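\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\pslr}{\mathrm{PSL}(2,\mathbb R)}
\newcommand{\hS}{\widehat S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dev}{dev}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\title[Geometrising discrete representations in dimension two]{A two-dimensional proof of the geometrisation of discrete representations in \(\mathrm{PSL}(2,\mathbb R)\)}
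\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Faraco's theorem, which determines the discrete representations of a closed surface group into \(\pslr\) that are holonomies of branched hyperbolic structures. We pull back an invariant triangulation of the hyperbolic plane by an equivariant map and simplify the resulting graph, adapting an argument of Ryabichev for maps between closed surfaces. Images with and without torsion are treated together. The proof uses only degree theory, transversality and the classification of surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A \emph{branched hyperbolic structure} on a closed oriented surface \(S\) is a hyperbolic metric with finitely many cone points, whose angles are integer multiples of \(2\pi\). Its holonomy is a representation \(\rho\colon\pi_1(S)\to\pslr\), and a representation obtained in this way is called \emph{geometrisable}. Faraco has recently determined which representations with discrete image are geometrisable. The purpose of the present paper is to give an elementary proof of his result.

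\begin{thma}[{\cite[Theorem A]{Far26}}]\label{thm:main}
Let \(S\) be a closed oriented surface of genus at least two. Suppose that \(\rho\colon\pi_1(S)\to\pslr\) has positive volume and that its image \(G\) is discrete. Then \(\mathcal O=G\backslash\HH\) is compact, and the following are equivalent:
\begin{itemize}
    \item[1.] \(\rho\) is geometrisable;
    \item[2.] \(\rho\) is faithful, or \(\vol(\rho)\) is strictly larger than the hyperbolic area \(\vol(\mathcal O)\).
\end{itemize}
\end{thma}

\subsection{Origin of the theorem and earlier work}

\subsubsection{The conjectures of Goldman and Deroin--Tholozan}
The volume of a geometrisable representation is an area, so it is positive. Tan \cite{Tan94} found discrete representations showing that the converse fails, and Goldman \cite[Conjecture 3.9]{Gol06} conjectured that it holds when the image is dense. Deroin and Tholozan \cite[Conjecture 1]{DT26} predicted the exact list of exceptions, and Theorem~\ref{thm:main} is the discrete case of their conjecture. They proved the case of one simple branch point. Lin \cite{Lin26} constructed branched developing maps when every essential simple closed curve has hyperbolic holonomy. By a result of Faraco and Gupta \cite{FG26}, this hypothesis never holds for a discrete non-faithful representation.

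\subsubsection{The original proof}
The proof in \cite{Far26} has two cases. For torsion-free \(G\) it rests on \cite{Far21} and on Edmonds' theorem \cite{Edm79}, by which a map of non-zero degree between closed surfaces is homotopic to a pinch followed by a branched covering. When \(G\) has torsion, a map to the surface underlying \(\mathcal O\) no longer determines \(\rho\). Faraco therefore passes to Seifert fibred three-manifolds and applies Rong's factorisation theorem \cite{Ron93}. He then brings the factorisation down to the bases, identifies the holonomy, and restores the pinched handles at a branch point.

\subsubsection{Maps between surfaces}
Our method comes from the line of work on degrees of surface maps due to Kneser \cite{Kne30}, Edmonds \cite{Edm79} and Skora \cite{Sko87}. The closest source is Ryabichev's proof of Edmonds' theorem \cite{Rya24}, which he credits in turn to Lurie's proof of the Dehn--Nielsen theorem. Ryabichev minimises the preimage of the one-skeleton of a triangulation, cancels folded edges, absorbs isolated circles by band sums, and then works over each triangle. Our Proposition~\ref{prop:positive} is an equivariant version of his argument. Lemma~\ref{lem:disc} is a classical construction; compare \cite{BE79, Rya24}. The idea that a branch point can absorb handles with trivial holonomy is taken from \cite{Far21, Far26}.

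What we add is that this scheme works unchanged in the presence of torsion, once it is carried out on the holonomy cover with the elliptic fixed points among the vertices. Moreover, the surgery that removes circles also moves handles, so no pinch map is needed. None of the results just cited is used in the proof.

\subsection{Idea of the proof}
Let \(\hS\) be the covering of \(S\) associated with \(\ker\rho\). An equivariant map \(u\colon\hS\to\HH\) is proper, and its degree is \(d=\vol(\rho)/\vol(\mathcal O)\). We take a \(G\)-invariant triangulation of \(\HH\) whose triangles have trivial stabilisers. Their preimages cut \(\hS\) into compact pieces, which \(G\) permutes freely.

If \(u\) is as simple as possible, the boundary of each piece winds positively around the triangle below it. We can then replace \(u\) on that piece by a branched covering of the triangle, unless the piece has degree one and positive genus. When \(d\ge2\), some piece has degree at least two, and we move all the handles into its orbit. Every step modifies an equivariant map on the same surface, so the holonomy and the marking never change.

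\subsection{Structure of the paper}
In \S\ref{sec:background} we fix the definitions and relate volume to degree. In \S\ref{sec:transverse} we introduce the triangulation and three local constructions. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}.

\subsection{AI Declaration}
This paper was written by an AI model.

\section{Hyperbolic structures}\label{sec:background}

From now on \(S\), \(\rho\), \(G\) and \(\mathcal O\) satisfy the hypotheses of Theorem~\ref{thm:main}. The surface \(S\) is connected, and \(\widetilde S\) is its universal cover.

\subsection{Developing maps and volume}
A continuous map between oriented surfaces is \emph{branched} if, near each point, it reads \(z\mapsto z^r\) with \(r\ge1\) in suitable oriented topological coordinates. The developing map of a branched hyperbolic structure is branched. Conversely, the local restrictions of a \(\rho\)-equivariant branched map \(\widetilde S\to\HH\) form a branched hyperbolic atlas on \(S\) with holonomy \(\rho\). Thus \(\rho\) is geometrisable, compatibly with the orientation of \(S\), exactly when such a map exists.

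Fix an auxiliary smooth structure on \(S\), and let \(\omega\) be the area form of \(\HH\). For a smooth \(\rho\)-equivariant map \(u\), the form \(u^*\omega\) descends to \(S\). The \emph{volume} of \(\rho\) is \(\vol(\rho)=\int_S u^*\omega\), which is independent of \(u\) by Stokes' theorem.

\subsection{The holonomy cover and the degree}
Let \(\hS=\widetilde S/\ker\rho\). The projection \(\pi\colon\hS\to S\) is a regular covering with deck group \(G\). A \(\rho\)-equivariant map on \(\widetilde S\) is the same thing as a \(G\)-equivariant map \(\hS\to\HH\), which we simply call an \emph{equivariant map}. These maps are the sections of the bundle
\begin{equation}\label{eq:bundle}
    (\hS\times\HH)/G\longrightarrow S.
\end{equation}
The fibre is contractible, so smooth equivariant maps exist.

\begin{lem}\label{lem:degree}
All continuous equivariant maps are proper and have the same degree \(d\). Moreover \(d\ge1\), the orbifold \(\mathcal O\) is compact, and \(\vol(\rho)=d\,\vol(\mathcal O)\).
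\end{lem}

\begin{proof}
Let \(u\) be equivariant, and choose a compact set \(C\subset\hS\) with \(GC=\hS\). As \(G\) is discrete, a compact subset of \(\HH\) meets \(g\,u(C)\) for only finitely many \(g\in G\). Its preimage thus lies in finitely many translates of \(C\), so \(u\) is proper. For the same reason the geodesic homotopy between two equivariant maps is proper, and they have the same degree.

Now take \(u\) smooth. Since \(u(\hS)=G\,u(C)\), there is a smooth compactly supported function \(\psi\ge0\) on \(\HH\) with \(\sum_{g\in G}\psi\circ g=1\) on \(u(\hS)\). Then
\begin{equation}
    0<\vol(\rho)=\int_{\hS}u^*(\psi\,\omega)=d\int_{\HH}\psi\,\omega .
\end{equation}
Hence \(d\ge1\), and \(u\) is onto. It follows that \(\HH=G\,u(C)\), so \(\mathcal O\) is compact. It also follows that the translates of \(\psi\) add up to \(1\) everywhere, so the last integral equals \(\vol(\mathcal O)\).
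\end{proof}

\section{Triangulations and transverse maps}\label{sec:transverse}

\subsection{An invariant triangulation}
Choose a point of \(\HH\) with trivial stabiliser in \(G\). The Dirichlet polygons centred at the points of its orbit are compact and convex, and they tile \(\HH\) edge to edge. Subdivide this tiling barycentrically, using the centres of the polygons and the midpoints of their edges. We obtain a \(G\)-invariant geodesic triangulation with finitely many orbits of cells. Its vertices are of three types: centres, midpoints and vertices of the tiling. The group \(G\) preserves types, and each triangle has one vertex of each type.

Edges and triangles are understood to be open. The \emph{star} \(\St(c)\) of a cell \(c\) is the union of the cells whose closure contains \(c\). The star of a vertex \(v\) is open, is star-shaped about \(v\), and contains no other vertex. The star of an edge \(e\) is the open disc \(t\cup e\cup t'\), where \(t\) and \(t'\) are the triangles adjacent to \(e\). We record two properties.
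\begin{itemize}
    \item[(T1)] \emph{\(G\) acts freely on the set of edges and on the set of triangles.} Indeed, an element preserving such a cell fixes each of its vertices, and an orientation-preserving isometry with two fixed points is trivial.
    \item[(T2)] \emph{If \(g\St(c)\) meets \(\St(c)\), then \(gc=c\).} Indeed, \(c\) and \(gc\) are then faces of one cell, and their vertices have the same types.
\end{itemize}
In particular, the translates of the star of an edge are pairwise disjoint, and adjacent triangles lie in different orbits.

\subsection{Transverse maps}\label{ssec:transverse}
A smooth equivariant map is \emph{transverse} if it is transverse to every edge and every vertex is a regular value. The vertices and edges define finitely many submanifolds of the total space of \eqref{eq:bundle}. By the standard smoothing and transversality theorems \cite[Chapters 2 and 3]{Hir76}, applied to sections, transverse maps exist. The relative versions of these theorems give the following.
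\begin{itemize}
    \item[(\(*\))] \emph{Suppose that a continuous equivariant map is a local diffeomorphism near each preimage of a vertex. Then some transverse map agrees with it near these points and has no other preimages of vertices.}
\end{itemize}
For the last clause, note that outside an invariant neighbourhood of these points the map stays a definite distance from the vertices, since \(S\) is compact. A small perturbation therefore creates no new preimages.

Let \(u\) be transverse. We use the following terms.
\begin{itemize}
    \item A \emph{node} is a preimage of a vertex. Its \emph{sign} is that of the Jacobian of \(u\). The signs of the nodes over any one vertex add up to \(d\).
    \item The preimage of a closed edge is a compact one-manifold whose boundary consists of nodes. Its components are \emph{arcs} and \emph{circles}.
    \item The preimage of a closed triangle \(\bar t\) is a compact surface with corners at the nodes. Its components are the \emph{pieces} over \(t\). A boundary component of a piece is either a circle or a \emph{polygon} made of arcs.
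\end{itemize}
There are finitely many orbits of nodes, arcs, circles and pieces, and \(G\) permutes the arcs and the pieces freely by (T1). Each arc or circle lies on exactly two pieces, which we call \emph{adjacent}. The complement of the nodes in \(\hS\) is connected, so any two pieces are joined by a chain of adjacent pieces. In particular, every piece has non-empty boundary.

Let \(P\) be a piece over \(t\), and give \(\partial P\) and \(\partial t\) their boundary orientations. Near a node, \(u\) takes a corner of \(P\) diffeomorphically to a corner of \(\bar t\). So \(u|_{\partial P}\) passes through the vertex forwards if the node is positive, and backwards if it is negative. Between consecutive nodes it stays in a single side of \(t\). This has two consequences.
\begin{itemize}
    \item[(P1)] \emph{If the ends of an arc have opposite signs, they lie over the same vertex.}
    \item[(P2)] \emph{If all nodes of a polygon have the same sign, the polygon visits the three vertices and the three sides of \(t\) cyclically. It goes round \(\partial t\) at least once, in the direction given by that sign.}
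\end{itemize}

\subsection{Two surgeries}
The first surgery cancels a pair of nodes.

\begin{lem}\label{lem:cancel}
Let \(u\) be transverse and let \(v\) be a vertex. If a component \(W\) of \(u^{-1}(\St(v))\) contains nodes of opposite signs, then there is a transverse map with fewer orbits of nodes.
\end{lem}

\begin{proof}
Let \(x,y\in W\) be nodes of opposite signs. Since \(G\) preserves signs, \(\pi(x)\ne\pi(y)\). In the connected open set \(\pi(W)\), choose a closed disc that contains these two points in its interior and contains no other point of \(S\) lying below a node. By (T2), each translate of \(W\) equals \(W\) or is disjoint from it, so \(W\to\pi(W)\) is a covering. Our disc therefore lifts to a disc \(\Delta\subset W\) whose translates are pairwise disjoint.

The disc \(\Delta\) contains exactly two nodes. They lie over \(v\) and have opposite signs, so \(u|_{\partial\Delta}\) has winding number zero about \(v\). As \(\St(v)\) is star-shaped, \(u|_{\partial\Delta}\) extends to a continuous map \(\Delta\to\St(v)\setminus\{v\}\). Replace \(u\) on \(\Delta\) by this extension, do the same equivariantly on the translates of \(\Delta\), and apply (\(*\)). Two orbits of nodes have been removed.
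\end{proof}

The second surgery transfers part of a piece across an edge.

\begin{lem}\label{lem:transfer}
Let \(u\) be transverse, let \(e\) be an edge with adjacent triangles \(t\) and \(t'\), and let \(P\) be a piece over \(t\). Let \(B\subset P\) be a compact subsurface that meets \(\partial P\) in finitely many segments of \(u^{-1}(e)\). Then there is a transverse map, with the same nodes and signs, whose pieces are obtained as follows, up to rounding corners: for each \(g\in G\), remove \(gB\) from the preimage of \(g\bar t\) and add it to the preimage of \(g\bar t'\).
\end{lem}

\begin{proof}
Identify \(\St(e)\) diffeomorphically with \(\R^2\), so that \(e\) is the horizontal axis and \(t\) is the upper half-plane. On the open set \(U=u^{-1}(\St(e))\), which contains \(B\), write \(u=(u_1,u_2)\). Let \(A\subset U\) be the domain \(\{u_2\le0\}\cup B\) with its corners rounded.

Choose a smooth function \(u_2'\) on \(U\) that is negative in the interior of \(A\), is positive outside \(A\), has \(0\) as a regular value, and equals \(u_2\) outside a compact neighbourhood of \(B\) in \(U\). Such functions exist locally, and a partition of unity patches them together. Replace \(u\) by \((u_1,u_2')\) on \(U\). The translates of \(U\) are pairwise disjoint and contain no nodes, so this change extends equivariantly and has the stated effect.
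\end{proof}

\subsection{Branched coverings of the disc}
Let \(\D\) be the closed unit disc.

\begin{lem}\label{lem:disc}
Let \(P\) be a compact connected oriented surface of genus \(h\), and let \(f\colon\partial P\to\partial\D\) be an orientation-preserving covering with \(k\ge1\) sheets. If \(h=0\) or \(k\ge2\), then \(f\) extends to an orientation-preserving branched covering \(P\to\D\) that is unbranched near the boundary.
\end{lem}

\begin{proof}
Let \(k_1,\ldots,k_n\) be the degrees of \(f\) on the components of \(\partial P\). Take \(n\) discs, and map the \(i\)-th one to \(\D\) by \(z\mapsto z^{k_i}\). Choose \(n-1+h\) disjoint segments in the interior of \(\D\setminus\{0\}\). Each has \(k\) lifts. For each segment, slit along two of its lifts and reglue them crosswise. For the \(i\)-th segment with \(i<n\), use lifts in the \(i\)-th and \((i+1)\)-th discs. For each of the other \(h\) segments use any two lifts, which is possible because \(k\ge2\) when \(h>0\).

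The result is a connected branched covering \(P'\to\D\) with \(n\) boundary components, of degrees \(k_1,\ldots,k_n\). Each regluing lowers the Euler characteristic by two, so \(\chi(P')=2-2h-n\) and \(P'\) has genus \(h\). Choose an isomorphism \(\partial P\to\partial P'\) of coverings of \(\partial\D\). By the classification of surfaces it extends to an orientation-preserving homeomorphism \(P\to P'\). The composition \(P\to P'\to\D\) is the required extension.
\end{proof}

\section{Geometrisation of discrete representations}\label{sec:proof}

\subsection{Positive maps}

\begin{defn}
A transverse map is \emph{positive} if it has no circles and all its nodes are positive. By (P2), the boundary of each piece then goes forwards round the triangle below it, a total of \(k\ge1\) times. We call \(k\) the \emph{degree} of the piece. It is the number of nodes of the piece over any one vertex of the triangle.
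\end{defn}

\begin{prop}\label{prop:positive}
There exists a positive map.
\end{prop}

\begin{proof}
Among the transverse maps with the fewest orbits of nodes, choose a map \(u\) with the fewest orbits of circles.

\emph{The nodes of a piece have the same sign.} Let \(P\) be a piece over \(t\). If the ends of an arc had opposite signs, then by (P1) the whole arc would lie in \(u^{-1}(\St(v))\) for some vertex \(v\). Lemma~\ref{lem:cancel} would then contradict minimality. Hence the sign is constant along each polygon of \(\partial P\), and (P2) applies. Fix a vertex \(v\) of \(t\). Every polygon of \(\partial P\) has a node over \(v\), and any two of these nodes are joined through the interior of \(P\), which lies in \(u^{-1}(\St(v))\). By Lemma~\ref{lem:cancel} again, they have the same sign.

\emph{There are no circles.} Suppose that there is one. Nodes exist because \(d\ge1\), so some chain of adjacent pieces leads from a piece containing a circle to a piece containing a node. Let \(P\) be the first piece of the chain that contains a node. Either it starts the chain or it meets its predecessor along a circle. In both cases \(\partial P\) contains a circle, lying over an edge \(e\), say. It also contains a polygon, which by (P2) has an arc over \(e\).

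Join the circle to this arc by a band \(B\subset P\), and apply Lemma~\ref{lem:transfer}. The circle and the arc are replaced by their band sum, which is a single arc. The nodes are unchanged and one orbit of circles has disappeared, contradicting minimality.

\emph{All nodes are positive.} Since there are no circles, adjacent pieces share an arc and hence a node. So all nodes of \(u\) have the same sign. This sign is positive because \(d\ge1\).
\end{proof}

\subsection{The developing map}

\begin{lem}\label{lem:developing}
Let \(u\) be a positive map.
\begin{itemize}
    \item[1.] If every piece has genus zero or degree at least two, then \(\rho\) is geometrisable.
    \item[2.] If every piece has degree one, then \(d=1\).
\end{itemize}
\end{lem}

\begin{proof}
Let \(K\subset\hS\) be the graph formed by the nodes and the arcs. By (P2), the ends of each arc lie over the two ends of an edge. Define \(\dev\colon K\to\HH\) to agree with \(u\) on the nodes and to map each arc homeomorphically onto the closed edge below it. This can be done equivariantly, since \(G\) permutes the arcs freely. For a piece \(P\) of degree \(k\) over \(t\), the map \(\dev\colon\partial P\to\partial t\) is an orientation-preserving covering with \(k\) sheets.

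In the first case, use Lemma~\ref{lem:disc} to extend \(\dev\) to a branched covering \(P\to\bar t\) for one piece \(P\) in each orbit. Since \(G\) permutes the pieces freely, this determines an equivariant map \(\dev\colon\hS\to\HH\). Along an arc, the two adjacent pieces go to the two triangles on either side of an edge. At a node, the corners of the pieces go homeomorphically to the corners around a vertex, one to each and in the same cyclic order. So \(\dev\) is an orientation-preserving local homeomorphism at every point of \(K\). It is therefore branched, and \(\rho\) is geometrisable.

In the second case, every piece has connected boundary. Replace each piece by a disc with the same boundary, obtaining a connected surface \(\Sigma\supset K\). Extend \(\dev\) over each disc by a homeomorphism onto the corresponding closed triangle. As before, the resulting map \(\Sigma\to\HH\) is a local homeomorphism. It is proper, because only finitely many discs lie over each triangle. Hence it is a covering, and so a homeomorphism. Exactly one node lies over each vertex, which gives \(d=1\).
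\end{proof}

\subsection{Moving the handles}

\begin{lem}\label{lem:handles}
If some positive map has a piece of degree at least two, then there is a positive map each of whose pieces has genus zero or degree at least two.
\end{lem}

\begin{proof}
Let \(P\) and \(P'\) be pieces sharing an arc. They lie over adjacent triangles, hence in different orbits. Suppose that \(P\) has genus \(h>0\). Write \(P\) as the boundary connected sum of a planar surface and a surface \(B\) of genus \(h\) with connected boundary, so that \(B\cap\partial P\) is a segment in the interior of the shared arc.

Apply Lemma~\ref{lem:transfer} to \(B\). The arc is rerouted along the other side of \(B\), and no circle appears. The new map is positive, and its pieces have the same nodes, degrees and adjacencies as before. The pieces in the orbit of \(P\) now have genus zero, those in the orbit of \(P'\) have gained genus \(h\), and all other pieces are unchanged.

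The orbits of pieces, joined when they contain adjacent pieces, form a finite connected graph. Choose a spanning tree rooted at an orbit of pieces of degree at least two. Working from the leaves towards the root, pass the genus of each orbit to its parent as above. At the end, all pieces outside the root orbit have genus zero.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degree}, the orbifold \(\mathcal O\) is compact and \(d\ge1\), and the inequality \(\vol(\rho)>\vol(\mathcal O)\) is equivalent to \(d\ge2\).

Suppose that \(\rho\) is geometrisable and that \(d=1\). The developing map descends to an equivariant branched map \(\hS\to\HH\), which is proper of degree one by Lemma~\ref{lem:degree}. Its local degrees are positive and add up to one over every point, so it is a homeomorphism. Thus \(\ker\rho\cong\pi_1(\hS)\) is trivial. This proves that the first condition implies the second.

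Conversely, take a positive map, as provided by Proposition~\ref{prop:positive}. If \(\rho\) is faithful, then \(\hS=\widetilde S\) is a plane and every piece has genus zero. If \(d\ge2\), then some piece has degree at least two, by the second part of Lemma~\ref{lem:developing}. By Lemma~\ref{lem:handles}, we may then assume that every piece has genus zero or degree at least two. In both cases, the first part of Lemma~\ref{lem:developing} shows that \(\rho\) is geometrisable.
\end{proof}

\begin{rmk}
The proof also explains why an image with torsion is never exceptional. A positive map has exactly \(d\) nodes over each vertex, and the stabiliser of the vertex permutes them freely. Every elliptic fixed point is a vertex by (T1), so every cone order of \(\mathcal O\) divides \(d\), as found in \cite{Far26}. In particular, \(d\ge2\) whenever \(G\) has torsion.
\end{rmk}

\end{document}
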